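\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amscd, a4wide, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\HMb}{\overline{\mathit{HM}}}
\newcommand{\HSb}{\overline{\mathit{HS}}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\tspin}{\mathfrak{t}}
\newcommand{\ztwo}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Om}{\Omega^{\mathrm{Spin}}}
\newcommand{\Rin}{\mathcal{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\begin{abstract}
We give a short proof of F. Lin's theorem that the triple cup product and the Rokhlin invariants of a three-manifold determine the bar version of its $\Pin$-monopole Floer homology. Two manifolds with the same data are spin bordant over a torus, and the bordism can be cut into definite pieces, each of which induces an isomorphism in one direction or the other. The argument uses only handle calculus and the formal properties of the Floer groups.
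\end{abstract}

\title{$\mathrm{PIN}(2)$-monopole Floer homology and spin bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Y$ be a closed, connected, oriented three-manifold and $\spin$ a self-conjugate spin$^c$ structure on it. Among the $\Pin$-monopole Floer homology groups constructed by F. Lin in \cite{Lin}, the one built from reducible solutions is $\HSb_*(Y,\spin)$. It is a graded module over
\begin{equation*}
\Rin=\ztwo[V,Q]/Q^3,\qquad \deg V=-4,\quad \deg Q=-1,
\end{equation*}
where $\ztwo=\Z/2\Z$. In \cite{LinR}, Lin showed that this module depends only on two classical invariants. The first is the triple cup product $\cup^3_Y:\Lambda^3H^1(Y;\Z)\rightarrow\Z$. For the second, let $\Spin(\spin)$ be the set of spin structures that induce $\spin$, on which $H^1(Y;\Z)\otimes\ztwo$ acts freely and transitively. The Rokhlin invariant of a spin structure $\s$ is
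\begin{equation*}
\mu(\s)=\sigma(X)/8\in\Q/2\Z,
\end{equation*}
for $X$ a compact spin four-manifold bounded by $(Y,\s)$, and the \textit{Rokhlin map} $\mu_\spin$ is the restriction of $\mu$ to $\Spin(\spin)$. The purpose of this note is to give a simpler proof of Lin's theorem.

\begin{thm}[\cite{LinR}]\label{main}
Let $(Y_0,\spin_0)$ and $(Y_1,\spin_1)$ be as above. Assume that there are an isomorphism $\varphi:H^1(Y_0;\Z)\rightarrow H^1(Y_1;\Z)$ and an affine isomorphism $\Phi:\Spin(\spin_0)\rightarrow\Spin(\spin_1)$ with linear part $\varphi\otimes\ztwo$, such that
\begin{itemize}
\item $\varphi^*(\cup^3_{Y_1})=\cup^3_{Y_0}$;
\item the function $\mu_{\spin_1}\circ\Phi-\mu_{\spin_0}$ is constant.
\end{itemize}
Then $\HSb_*(Y_0,\spin_0)$ and $\HSb_*(Y_1,\spin_1)$ are isomorphic as graded $\Rin$-modules, after an overall shift of the grading.
\end{thm}

Our isomorphism is a composition of cobordism maps and their inverses. Call a cobordism $W$ from $Y_0$ to $Y_1$ \textit{negative} if it consists of $2$-handles only and
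\begin{equation*}
b^+(W)=0,\qquad b_1(Y_0)=b_1(W)=b_1(Y_1).
\end{equation*}

\begin{prop}\label{HSiso}
A negative spin cobordism induces an isomorphism on $\HSb_*$.
\end{prop}

The proof of the theorem goes as follows. Its hypotheses say that $Y_0$ and $Y_1$ are spin bordant over the torus $T^n$, where $n=b_1(Y_i)$. The bordism is usually indefinite, but we can arrange for it to be a sequence of $2$-handles none of which changes $b_1$. Each handle is then a negative cobordism, either as it stands or after reversing its orientation, which exchanges its two ends. So the theorem follows from Proposition \ref{HSiso}. Since $Q$ is nilpotent, the Gysin sequence reduces that proposition to the same statement for the usual group $\HMb_*$ of \cite{KM}.
\\
\par
The proof in \cite{LinR} studies instead the family of Dirac operators over the torus of flat connections. It sets up a quaternionic $\mathrm{K}$-theory $\mathrm{KQ}$ for spaces with involution, with its periodicity theorem, classifying space and index theorem. It then determines the class of the family in $\mathrm{KQ}^1$ from the Chern character and the mod $2$ spectral flow, and constructs an equivariant Morse--Bott version of coupled Morse homology to show that $\HSb_*$ depends only on that class. None of these steps is needed here, and we use no result of \cite{LinR}. The $\Pin$ symmetry enters only through one diagram chase. The main standard tool we use that \cite{LinR} does not is the surgery exact triangle for $\HMb$.
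\par
The closest precedent for our approach is Lidman's proof \cite{Lid} that the triple cup product determines $\mathit{HF}^\infty$. It rests on work of Cochran, Gerges and Orr \cite{CGO}, who relate the triple cup product, oriented bordism over a torus, and surgeries preserving $b_1$. Section \ref{bordism} is a spin version of their argument; see \cite{Tur} and \cite{Mas} for related results on the Rokhlin function. The statement we need about $\HMb_*$ (Lemma \ref{HMiso}) is not new. Its Heegaard Floer counterpart is in Section 9 of \cite{OS}, and it also follows from the chain-level formula of Lin and Miller Eismeier in Section 3 of \cite{LME}. We include a short formal proof. The use of the Gysin sequence to pass from the usual theory to the $\Pin$ one goes back to \cite{Lin} and \cite{LinT}. What we add is the observation that the surgeries can be realized by negative \textit{spin} cobordisms, so that the resulting isomorphisms pass to the $\Pin$ theory.
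\\
\par
\textit{Plan of the paper.} Section \ref{bordism} contains the topology. In Section \ref{Floer} we list the properties of the Floer groups that we use, and prove Proposition \ref{HSiso} and Theorem \ref{main}. Section \ref{examples}, which is not needed for the proof, gives some examples.

\vspace{0.5cm}
\section{Spin bordism and negative cobordisms}\label{bordism}

Ordinary homology and cohomology have integer coefficients unless we say otherwise. We need two classical facts, for which see \cite{Kir}.
\begin{itemize}
\item The groups $\Om_d$ for $d=0,1,2,3$ are $\Z$, $\Z/2\Z$, $\Z/2\Z$ and $0$. The first three are generated by the torus $T^d$ with its Lie (that is, translation invariant) spin structure.
\item On $T^3$ the Lie structure has $\mu=1$, and the other seven spin structures have $\mu=0$.
\end{itemize}

\vspace{0.3cm}
\textbf{The spin bordism of the torus. }Let $\alpha\in\Om_3(T^n)$ be represented by a spin manifold $(Y,\s)$, possibly disconnected, with a map $f:Y\rightarrow T^n$. Define
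\begin{equation*}
h(\alpha)=f_*[Y]\in H_3(T^n),\qquad
\rho_\alpha(\x)=\mu(\s+f^*\x)-\mu(\s)\quad\text{for }\x\in H^1(T^n;\ztwo).
\end{equation*}
The function $\rho_\alpha$ does not depend on the representative. Indeed, the spin structure of a bordism $W$ over $T^n$ can be twisted by $\x$, so the values of $\mu(\s+f^*\x)$ at its two ends differ by $\sigma(W)/8$ for every $\x$. Both $h$ and $\rho$ are additive in $\alpha$.

\begin{lemma}\label{detect}
A class $\alpha\in\Om_3(T^n)$ is determined by $h(\alpha)$ and $\rho_\alpha$.
\end{lemma}
\begin{proof}
As spin bordism is a homology theory, for any space $B$ we have
\begin{equation*}
\Om_d(B\times S^1)\cong\Om_d(B)\oplus\Om_{d-1}(B),
\end{equation*}
where we may embed the second summand by taking the product with the Lie circle. Hence $\Om_3(T^n)\cong\bigoplus_I\Om_{3-|I|}$, where $I$ runs over the subsets of $\{1,\dots,n\}$. The nonzero summands have $1\leq|I|\leq3$. Each is generated by the class $e_I$ of the Lie three-torus, mapped by a coordinate projection onto the coordinate subtorus $T^I\subset T^n$, and $2e_I=0$ if $|I|\leq2$. By the second fact above, $\rho_{e_I}(\x)$ is $1$ if $\x|_{T^I}\neq0$ and is $0$ otherwise.

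Suppose that $\alpha=\sum c_Ie_I$ has $h(\alpha)=0$ and $\rho_\alpha=0$. Since $h(\alpha)=\sum_{|I|=3}c_I[T^I]$, the coefficients with $|I|=3$ vanish. Let $\x_1,\dots,\x_n$ be the standard basis of $H^1(T^n;\ztwo)$. Modulo $2$ we have
\begin{equation*}
c_{\{i,j\}}=\rho_\alpha(\x_i)+\rho_\alpha(\x_j)+\rho_\alpha(\x_i+\x_j)=0
\end{equation*}
for $i\neq j$, and then $c_{\{i\}}=\rho_\alpha(\x_i)=0$. So $\alpha=0$.
\end{proof}

\vspace{0.3cm}
\textbf{Cutting a bordism into definite pieces. }The next lemma is modeled on the oriented case treated in \cite{CGO}.

\begin{lemma}\label{zigzag}
For $i=0,1$, let $(Y_i,\s_i)$ be a connected spin three-manifold and $f_i:Y_i\rightarrow T^n$ a map inducing an isomorphism on $H^1$. Suppose that the two define the same class in $\Om_3(T^n)$. Then there are connected spin three-manifolds
\begin{equation*}
(Y_0,\s_0)=M_0,\ M_1,\ \dots,\ M_r\cong(Y_1,\s_1)
\end{equation*}
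and, for each $k$, a negative spin cobordism from $M_{k-1}$ to $M_k$ or from $M_k$ to $M_{k-1}$.
\end{lemma}
\begin{proof}
The map $f_i$ identifies $H_1(Y_i)/\mathrm{torsion}$ with $\Z^n$, so it is onto on $\pi_1$. Let $g:W\rightarrow T^n$ be a spin bordism. We may take $W$ connected, with a handle decomposition relative to $Y_0$ that has no $0$- or $4$-handles.

We first trade the $1$-handles for $2$-handles. Close up the core of a $1$-handle to a circle $c$, using an arc in $Y_0$. As $f_0$ is onto on $\pi_1$, we can choose the arc so that $g|_c$ is null-homotopic. The handle and a neighborhood of the arc form a boundary summand $S^1\times D^3$ with core $c$. Surgery on $c$ replaces this summand by $D^2\times S^2$, that is, by a $2$-handle. The map $g$ extends over the new manifold, and so does the spin structure for one of the two framings of $c$. Working from $Y_1$, we remove the $3$-handles in the same way.

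Now $W$ consists of $2$-handles attached along a framed link $K_1\cup\dots\cup K_r\subset Y_0$. Each $K_j$ bounds a disk in $W$, so it is killed by $f_0$ and is torsion in $H_1(Y_0)$. The link therefore has a symmetric rational linking matrix $A$. For any sublink, the meridians are independent in the rational homology of the complement, and the linking matrix expresses the framing curves in terms of them. So if $M_k$ is the result of surgery on the first $k$ components and $A_k$ is the upper left $k\times k$ block of $A$, then
\begin{equation*}
b_1(M_k)=n+\dim\ker A_k.
\end{equation*}
Since $b_1(Y_1)=n$, the form $A$ is nondegenerate. Choose an $A$-orthogonal basis $v_1,\dots,v_r$ of $\Q^r$, so that $A$ is nondegenerate on each subspace $P_k=\mathrm{span}(v_1,\dots,v_k)$. The successive quotients of the lattices $P_k\cap\Z^r$ are infinite cyclic, so $\Z^r$ has a basis whose first $k$ vectors span $P_k$ for every $k$. We realize this change of basis by sliding, reordering and reorienting the handles. After this, $b_1(M_k)=n$ for all $k$.

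Let $W_k\subset W$ be the spin cobordism from $M_{k-1}$ to $M_k$ formed by the $k$th handle. Only $2$-handles are involved, so the maps
\begin{equation*}
H_1(M_{k-1})\rightarrow H_1(W_k)\rightarrow H_1(W)\rightarrow\Z^n
\end{equation*}
are all onto, and $b_1(W_k)=n$. The intersection form of $W_k$ has rank at most one, so $b^+(W_k)=0$ or $b^-(W_k)=0$. In the first case $W_k$ is negative. In the second, $-W_k$ is a negative spin cobordism from $M_k$ to $M_{k-1}$.
\end{proof}

\vspace{0.5cm}
\section{Consequences for monopole Floer homology}\label{Floer}

\textbf{Formal properties. }All Floer groups have coefficients in $\ztwo$, and a spin$^c$ structure is called \textit{torsion} if its first Chern class is. We use the following standard facts. For (A) and (B), see Chapter 3 of \cite{KM}.
\begin{itemize}
\item[(A)] $\HMb(Y,\tspin)=0$ unless $\tspin$ is torsion.
\item[(B)] The composite $\HMb(W_2,\tspin_2)\circ\HMb(W_1,\tspin_1)$ is the sum of the maps $\HMb(W_2\circ W_1,\tspin)$ over all $\tspin$ restricting to $\tspin_1$ and $\tspin_2$.
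\item[(C)] If $W$ is a cobordism between rational homology spheres with $b_1(W)=b^+(W)=0$, then $\HMb(W,\tspin)$ is an isomorphism for every $\tspin$ (\cite{KM}, Proposition 39.1.2).
\item[(D)] Given a knot with meridian $m$ and a longitude $l$, let $Y^0,Y^1,Y^2$ be the fillings of its exterior along $m$, $l$ and $l+m$, with indices read modulo $3$. The $2$-handle cobordisms $E^k$ from $Y^k$ to $Y^{k+1}$ induce an exact triangle on $\HMb$, where groups and maps are summed over all spin$^c$ structures (\cite{KMOS}, Theorem 2.4).
\item[(E)] For self-conjugate $\spin$ there is an exact Gysin sequence
\begin{equation*}
\cdots\stackrel{Q}{\longrightarrow}\HSb_*(Y,\spin)\stackrel{\iota}{\longrightarrow}\HMb_*(Y,\spin)\stackrel{\pi}{\longrightarrow}\HSb_*(Y,\spin)\stackrel{Q}{\longrightarrow}\HSb_{*-1}(Y,\spin)\stackrel{\iota}{\longrightarrow}\cdots.
\end{equation*}
A spin cobordism $W$, with induced spin$^c$ structure $\tspin$, gives a homogeneous map of $\Rin$-modules $\HSb(W,\tspin)$. Together with $\HMb(W,\tspin)$, it forms a map of Gysin sequences (\cite{Lin}, Section 4.3; see also \cite{LinS}).
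\end{itemize}
The sums in (B) and (D) can be infinite, so these statements and the proof of Lemma \ref{HMiso} refer to the completed groups $\HMb_\bullet$. The map given by a single spin$^c$ structure is homogeneous, so it is an isomorphism on $\HMb_\bullet$ if and only if it is one on $\HMb_*$.

\vspace{0.3cm}
\textbf{Maps induced by negative cobordisms. }We first extend (C) to positive $b_1$.

\begin{lemma}\label{HMiso}
If $W$ is a negative cobordism from $Y_0$ to $Y_1$ and $\tspin$ is a torsion spin$^c$ structure on $W$, then $\HMb(W,\tspin)$ is an isomorphism.
\end{lemma}
\begin{proof}
We use induction on $n=b_1(W)$, the case $n=0$ being (C). For $n>0$, choose a primitive class $x\in H^1(W)$. As $H_1(Y_0)\rightarrow H_1(W)$ is onto, there is a knot $\gamma\subset Y_0$, away from the handles, with $\langle x,\gamma\rangle=1$. We regard it also as a knot in $Y_1$. Let $Z_i$ be its exterior in $Y_i$, and let $X$ be the exterior of $[0,1]\times\gamma$ in $W$. The three fillings in (D) turn $X$ into cobordisms $W^k$ from $Y_0^k$ to $Y_1^k$, each made of $2$-handles, with $W^0=W$.

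If $(N,N')$ is one of the pairs $(W^k,X)$ or $(Y_i^k,Z_i)$, its exact sequence reads
\begin{equation*}
0\longrightarrow H^1(N)\longrightarrow H^1(N')\stackrel{\delta}{\longrightarrow}\Z\stackrel{\epsilon}{\longrightarrow}H^2(N)\longrightarrow H^2(N').
\end{equation*}
Here $\delta$ is evaluation on the filling slope, and $\epsilon(1)$ is Poincar\'e dual to the core of the filling.
\begin{itemize}
\item Let $k=0$. Since $\gamma$ has infinite order in both groups $H_1(Y_i)$, the class $\epsilon(1)$ has infinite order, and for $N=W$ so do its restrictions to the ends. Hence $\delta=0$ and $b_1(N')=n$. Also, every extension of $\tspin|_{N'}$ to $N$ other than $\tspin^0=\tspin$ is non-torsion (on the ends, if $N=W$). By (A), the group or map it defines is zero.
\item Let $k=1,2$. Then $\delta(x)=\pm1$, so $b_1(N)=n-1$ and $H^2(N)\rightarrow H^2(N')$ is injective. Being torsion, $\tspin|_{N'}$ is trivial on the boundary torus, so it extends to $N$. By injectivity the extension $\tspin^k$ is unique and torsion. Injectivity also shows that $H_2(X;\Q)\rightarrow H_2(W^k;\Q)$ is onto, and as $X\subset W$ we get $b^+(W^k)=0$. So $W^k$ is negative, and $\HMb(W^k,\tspin^k)$ is an isomorphism by induction.
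\end{itemize}
For all three values of $k$, the map $G^k=\HMb(W^k,\tspin^k)$ is therefore equal to the sum of the maps given by \textit{all} extensions of $\tspin|_X$ to $W^k$.

The cobordism $E_i^k$ from $Y_i^k$ to $Y_i^{k+1}$ contains $[0,1]\times Z_i$. So the triangle (D) for $\gamma\subset Y_i$ splits as a direct sum indexed by the spin$^c$ structures on $Z_i$. The summands indexed by $\tspin|_{Z_i}$ are the exact rows of the diagram
\begin{equation*}
\begin{CD}
\cdots @>>> \HMb(Y_0^k,\tspin^k) @>>> \HMb(Y_0^{k+1},\tspin^{k+1}) @>>> \cdots\\
@. @VV{G^k}V @VV{G^{k+1}}V @.\\
\cdots @>>> \HMb(Y_1^k,\tspin^k) @>>> \HMb(Y_1^{k+1},\tspin^{k+1}) @>>> \cdots
\end{CD}
\end{equation*}
The handles of $W$ are disjoint from the surgery handle, so they can be attached before or after it. This identifies $E_1^k\circ W^k$ with $W^{k+1}\circ E_0^k$, and the two copies of $X$ in this cobordism are isotopic. By (B), both ways around the square give the sum of the maps over all spin$^c$ structures on this cobordism that extend $\tspin|_X$. So the diagram commutes. Since $G^1$ and $G^2$ are isomorphisms, so is $G^0$ by the five lemma.
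\end{proof}

\begin{proof}[Proof of Proposition \ref{HSiso}]
Let $F$ and $G$ be the maps induced on $\HSb_*$ and $\HMb_*$. A spin structure induces a torsion spin$^c$ structure, so $G$ is an isomorphism by Lemma \ref{HMiso}. We claim that
\begin{equation}\label{divide}
\text{if }F(a)=Qb,\text{ then there is }a'\text{ with }a=Qa'\text{ and }F(a')=b.
\end{equation}
Indeed, by (E) we have $G(\iota a)=\iota(Qb)=0$, so $\iota a=0$ and $a=Qa''$ for some $a''$. Then $b-F(a'')$ is killed by $Q$, so it lies in the image of $\pi$. As $G$ is onto, it equals $\pi G(c)=F(\pi c)$ for some $c$, and we take $a'=a''+\pi c$.

With $b=0$, (\ref{divide}) gives $\ker F=Q\ker F$, so $\ker F=Q^3\ker F=0$. It also shows that $b$ is in the image of $F$ whenever $Qb$ is. As $Q^3b=0$ for every $b$, the map $F$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=b_1(Y_0)$. As $T^n$ is a $K(\Z^n,1)$, there are maps $f_i:Y_i\rightarrow T^n$ inducing isomorphisms on $H^1$ with $f_1^*=\varphi\circ f_0^*$. Pick $\s_0\in\Spin(\spin_0)$, put $\s_1=\Phi(\s_0)$, and let $\alpha_i\in\Om_3(T^n)$ be the class of $(Y_i,\s_i,f_i)$.

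A class in $H_3(T^n)$ is determined by its pairings with products of three classes of degree one, so the first hypothesis gives $h(\alpha_0)=h(\alpha_1)$. Since $\Phi(\s_0+f_0^*\x)=\s_1+f_1^*\x$, the second gives $\rho_{\alpha_0}=\rho_{\alpha_1}$. Hence $\alpha_0=\alpha_1$ by Lemma \ref{detect}. Lemma \ref{zigzag} now joins $(Y_0,\s_0)$ to $(Y_1,\s_1)$ by a chain of negative spin cobordisms, each pointing in one direction or the other. By Proposition \ref{HSiso}, each induces a homogeneous isomorphism of $\Rin$-modules on $\HSb_*$. Composing these maps or their inverses proves the theorem.
\end{proof}

\vspace{0.5cm}
\section{Examples}\label{examples}

\textbf{The shape of the Rokhlin map. }For $\alpha=\sum c_Ie_I$, the proof of Lemma \ref{detect} gives
\begin{equation*}
\rho_\alpha\Big(\sum\lambda_i\x_i\Big)=\sum_{1\leq|I|\leq3}c_I\Big(1+\prod_{i\in I}(1+\lambda_i)\Big)\mod 2.
\end{equation*}
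This is a polynomial of degree at most three. Its cubic coefficients are the $c_I$ with $|I|=3$, which are the triple cup products. We recover the known fact that $\mu_\spin$ is cubic with leading part $\cup^3_Y$ modulo $2$ (\cite{Tur}, and Proposition 1 of \cite{LinR}).

\vspace{0.3cm}
\textbf{Manifolds with $b_1\leq2$. }Here the triple cup product vanishes, and we can list one model for each case of Theorem \ref{main}. For zero surgery on a link in $S^3$ with vanishing linking numbers, the spin structures correspond to the sublinks, and $\mu$ is the Arf invariant of the sublink (\cite{KiM}, Appendix C).
\begin{itemize}
\item For $b_1=0$ the only model is $S^3$.
\item For $b_1=1$ the Rokhlin map is constant or not. The models are the zero surgeries on the unknot and on the trefoil.
\item For $b_1=2$ the four Rokhlin invariants are all equal, or split as $2+2$, or split as $3+1$. The models are the zero surgeries on the two-component unlink, on the split union of a trefoil and an unknot, and on the Whitehead link.
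\end{itemize}
By Lemmas \ref{detect} and \ref{zigzag}, every spin three-manifold with $b_1\leq2$ is joined to one of these six manifolds by a chain of negative spin cobordisms.

\vspace{0.5cm}
\end{document}
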